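\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Perfect Local Discrimination in Subspaces of $\CC^m\otimes\CC^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many orthonormal vectors, perfectly distinguishable by local measurements and one-way communication, must a $d$-dimensional subspace of $\CC^m\otimes\CC^n$ contain? Two such vectors have long been known to exist. We show that the answer lies between $\lfloor(4d)^{1/3}\rfloor$ and $\lceil(8d)^{1/3}\rceil$. The lower bound comes from the non-vanishing of a power of a Chern class. We also construct a four-dimensional subspace of $\CC^3\otimes\CC^3$ in which no orthonormal basis is distinguishable even with unlimited two-way communication, answering a question of Song, Chen and Djokovi\'c.
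\end{abstract}
\maketitle

\section{Main Theorems}

Inner products are conjugate-linear in the first variable. A {\em measurement} is a finite family of positive semidefinite matrices with sum $I$. A measurement $(E_1,\dots,E_k)$ on $\CC^m\otimes\CC^n$ {\em distinguishes} the orthonormal vectors $\psi_1,\dots,\psi_k$ if $\ip{\psi_i}{E_i\psi_i}=1$ for all $i$. Equivalently, $E_i\psi_j=\delta_{ij}\psi_j$ for all $i,j$.

The measurement is {\em one-way} if
$$E_i=\sum_s A_s\otimes B_{s,i},$$
where $(A_s)_s$ is a measurement on $\CC^m$ and each $(B_{s,i})_i$ is a measurement on $\CC^n$. It is {\em separable} if each $E_i$ is a sum of matrices $zz^*$ with $z=x\otimes y$. Every measurement performed by local operations and classical communication (LOCC), in any number of rounds, is separable.

For a subspace $V\subset\CC^m\otimes\CC^n$, let $N(V)$ be the largest number of orthonormal vectors of $V$ that can be distinguished by a one-way measurement. Let $N(d)$ be the minimum of $N(V)$ over all $m,n$ and all $V$ of dimension $d$.

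\begin{theorem}\label{main}
For every $d\geq1$,
$$\lfloor(4d)^{1/3}\rfloor\;\leq\;N(d)\;\leq\;\lceil(8d)^{1/3}\rceil .$$
More precisely, let $k\geq2$ and $r=k(k-1)/2$.
\begin{itemize}
\item[(i)] If $d>(k-1)(\lfloor r/2\rfloor+1)$, then $N(V)\geq k$ for every $V$ of dimension $d$.
\item[(ii)] If $2k(d-1)<r(r+1)$, then $N(V)<k$ for some $V\subset\CC^r\otimes\CC^{rd}$ of dimension $d$.
\item[(iii)] If $k\geq4$, $16d\leq k(k-1)^2$ and $m=\lfloor r/2\rfloor+1$, then some $V\subset\CC^m\otimes\CC^m$ of dimension $d$ has $N(V)<k$ for both orders of the tensor factors.
\end{itemize}
\end{theorem}

\begin{theorem}\label{four}
There is a four-dimensional subspace of $\CC^3\otimes\CC^3$ no orthonormal basis of which is distinguished by a separable measurement.
\end{theorem}

\begin{remark}
When $V$ is the image of the Stinespring isometry of a quantum channel, $N(V)$ counts the messages that one use of the channel can carry without error, with classical help from the environment. King and Matysiak \cite{KM} asked how large this number is. The bound $N(d)\geq2$ for $d\geq 2$ is due to Walgate, Short, Hardy and Vedral \cite{WSHV}, and is the best published bound we know of that holds for all subspaces. Hayden and King \cite{HK} deduced from it that the one-shot corrected capacity is at least $\log2$, and asked for a larger bound. Yu, Duan and Ying \cite{YDY} proved $N(V)=\dim V$ for $m=2$. Song, Chen and Djokovi\'c \cite{SCD} proved $N(V)\geq3$ for $m=3$ and $\dim V\geq3$, by a mod 2 degree argument.

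For many uses of the channel, with an error that only tends to zero, Winter \cite{Win} obtained the rate $\frac12\log d$. Theorem \ref{main} shows that for one use and no error the worst case is $\frac13\log d+O(1)$, and determines it to within $\frac13+o(1)$ bits. By (iii), the exponent $\frac13$ is already attained when the output and the environment have dimension $O(d^{2/3})$.

Watrous \cite{Wat} constructed an eight-dimensional subspace with no LOCC-distinguishable basis, and Duan, Feng, Xin and Ying \cite{DFXY} lowered the dimension to seven. The paper \cite{SCD} gives a four-dimensional example for one-way protocols, and leaves the case of general LOCC as an open question. Theorem \ref{four} answers it. Together with \cite{WSHV} and \cite{SCD}, it shows that the least dimension of such a subspace of $\CC^3\otimes\CC^n$, $n\geq3$, is exactly four.
\end{remark}

\begin{remark}
The method for (i) comes from Pati's proof \cite{Pati} that $4\times4$ matrices can be unitarily tridiagonalised. There the required orthonormal frame is a zero of a section of a bundle, and it exists because a Chern class is non-zero. See \cite{AD} for related cohomological results on other zero patterns. In our problem one zero is not enough: a single frame must carry enough zeros to make up a whole measurement. Corollary \ref{chern} shows that a suitable {\em power} of the Chern class forces this. Its proof combines the Lusternik--Schnirelmann covering argument with a decomposition by index of inertia, a device from Agrachev's theory of quadratic maps \cite{Agr}. The proof of (ii) extends a dimension count in \cite{SCD}.
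\end{remark}

\section{Some Lemmas}

For $\psi\in\CC^m\otimes\CC^n$ and $x\in\CC^m$, put $\psi(x)=(x^*\otimes I)\psi\in\CC^n$. We write $\PP^{m-1}$ for the projective space of $\CC^m$. A subset of $\PP^{m-1}$ {\em resolves the identity} if $I=\sum_s x_sx_s^*$ for finitely many non-zero vectors $x_s$ with $[x_s]$ in that subset. The first lemma is standard (compare \cite{Nat}).

\begin{lemma}\label{criterion}
For unit vectors $\psi_1,\dots,\psi_k\in\CC^m\otimes\CC^n$, the following are equivalent:
\begin{itemize}
\item[(i)] They are orthonormal, and a one-way measurement distinguishes them.
\item[(ii)] There are non-zero $x_1,\dots,x_\ell\in\CC^m$ with $\sum_s x_sx_s^*=I$ and $\ip{\psi_i(x_s)}{\psi_j(x_s)}=0$ for all $s$ and all $i\neq j$.
\item[(iii)] There are vectors as in (ii) for which the matrices $x_sx_s^*$ are linearly independent. In particular $m\leq\ell\leq m^2$.
\end{itemize}
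\end{lemma}

\begin{pf}
(i)$\Rightarrow$(ii). By splitting each $A_s$ into rank one pieces, we may assume $A_s=x_sx_s^*$. For $i\neq j$,
$$0=\ip{\psi_j}{E_i\psi_j}=\sum_s\ip{\psi_j(x_s)}{B_{s,i}\psi_j(x_s)},$$
so $B_{s,i}\psi_j(x_s)=0$. Since $\sum_iB_{s,i}=I$, the hermitian matrix $B_{s,i}$ fixes $\psi_i(x_s)$. Hence $\psi_i(x_s)\perp\psi_j(x_s)$.

(ii)$\Rightarrow$(iii). Apply Carath\'eodory's theorem to the cone generated by the $x_sx_s^*$, and rescale the vectors that remain.

(iii)$\Rightarrow$(i). Summing over $s$ gives $\ip{\psi_i}{\psi_j}=0$. Take $A_s=x_sx_s^*$. For $i\geq2$ let $B_{s,i}$ be the orthogonal projection onto $\CC\psi_i(x_s)$, and let $B_{s,1}=I-\sum_{i\geq2}B_{s,i}$.
\end{pf}

\begin{lemma}\label{separate}
Let $Y$ be a compact smooth manifold and $Z\subset Y\times\PP^{m-1}$ a closed set. Suppose that no fibre $Z_y\subset\PP^{m-1}$ resolves the identity. Then there is a smooth map $H$ from $Y$ to the hermitian $m\times m$ matrices such that, for all $y$,
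$$\tr H(y)<0,\qquad x^*H(y)x>0\quad\mbox{for all }[x]\in Z_y .$$
\end{lemma}

\begin{pf}
Fix $y$. If $Z_y$ is empty, put $H_y=-I$. Otherwise the convex hull $K$ of $\{xx^*:|x|=1,\ [x]\in Z_y\}$ is compact and does not contain $I/m$. So there are a hermitian $G$ and a real $\gamma$ with $\frac1m\tr G<\gamma<\tr(G\rho)$ for all $\rho\in K$. Put $H_y=G-\gamma I$.

In either case $H_y$ has the two required properties at $y$. The set of $(y',[x])\in Z$ with $x^*H_yx\leq0$ is compact, and its projection to $Y$ misses $y$. Thus the constant matrix $H_y$ has these properties on a neighbourhood of $y$. Both are preserved by convex combinations, so a smooth partition of unity gives $H$.
\end{pf}

The next lemma is also well known (see \cite{WH}). For a unit vector $e\in\CC^2$, let $e^\perp$ denote a unit vector orthogonal to $e$.

\begin{lemma}\label{productbasis}
Up to phases and an exchange of the tensor factors, every orthonormal basis of $\CC^2\otimes\CC^2$ consisting of product vectors has the form
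\begin{equation}\label{form}
e\otimes f,\quad e^\perp\otimes f,\quad e'\otimes f^\perp,\quad (e')^{\perp}\otimes f^\perp .
\end{equation}
\end{lemma}

\begin{pf}
Let $e\otimes f$ be one of the vectors. Two of the other three are orthogonal to it in the same factor, say the second. These two are $e'\otimes f^\perp$ and $(e')^{\perp}\otimes f^\perp$. The remaining vector must then be $e^\perp\otimes f$.
\end{pf}

\section{Some vector bundles}

All cohomology has rational coefficients. We use two standard facts (see \cite{Hus}). The top Chern class of a complex vector bundle with a nowhere zero section is zero. Also, for the projective bundle $\pi:\PP(\mathcal E)\to U$ of a complex vector bundle of positive rank, $\pi^*$ is injective on cohomology, by the Leray--Hirsch theorem.

\begin{notation}\label{setup}
Let $\mathcal Q$ be a complex vector bundle of rank $r\geq1$ on a compact smooth manifold $Y$, and put $\omega=c_r(\mathcal Q)\in H^{2r}(Y)$. Let $\sigma$ be a continuous section of the pull-back of $\mathcal Q$ to $Y\times\PP^{m-1}$, with zero set $Z$.
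\end{notation}

In the next two lemmas we assume that no fibre $Z_y$ resolves the identity, and take $H$ from Lemma \ref{separate}. Thus
\begin{equation}\label{nonzero}
x^*H(y)x<0\quad\Longrightarrow\quad\sigma(y,[x])\neq0 .
\end{equation}
Let $\lambda_1(y)\leq\dots\leq\lambda_m(y)$ be the eigenvalues of $H(y)$, and put $\lambda_a=+\infty$ for $a>m$. Define the open sets
$$U_a=\{\lambda_a<0,\ \lambda_a<\lambda_{a+1}\}\quad(1\leq a\leq r),\qquad U_{r+1}=\{\lambda_{r+1}<0\}.$$
These cover $Y$. Indeed, $H(y)$ has negative trace, so it has $a\geq1$ negative eigenvalues, and then $y\in U_{\min(a,r+1)}$.

\begin{lemma}\label{low}
For $1\leq a\leq r$, the restriction of $\omega$ to $U_a$ is zero.
\end{lemma}

\begin{pf}
Since $\lambda_a<\lambda_{a+1}$ on $U_a$, the eigenvectors belonging to $\lambda_1,\dots,\lambda_a$ span a rank $a$ subbundle $\mathcal E\subset U_a\times\CC^m$. The form $H$ is negative definite on $\mathcal E$. By (\ref{nonzero}), $\sigma$ restricts to a nowhere zero section of $\pi^*\mathcal Q$ on $\PP(\mathcal E)$. Hence $\pi^*(\omega|_{U_a})=0$, and $\pi^*$ is injective.
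\end{pf}

All the remaining indices can be treated together. This is what makes our bound independent of $m$.

\begin{lemma}\label{high}
The restriction of $\omega$ to $U_{r+1}$ is zero.
\end{lemma}

\begin{pf}
It suffices to show that $\omega$ vanishes on each $2r$-cycle in $U_{r+1}$ which is a finite linear combination of smooth simplices $\tau:\Delta^{2r}\to U_{r+1}$. Let $K$ be the union of the images of these simplices. Let $H_-=(H-|H|)/2$ be the negative part of $H$, which is continuous on $Y$.

\medskip\noindent{\bf Claim:} There is a $w\in\CC^m$ with $H_-(y)w\neq0$ for all $y\in K$.
\medskip

Let $y_0\in K$, and let $a\geq r+1$ be the number of negative eigenvalues of $H(y_0)$. On a neighbourhood $O$ of $y_0$ we have $\lambda_a<0$ and $\lambda_a<\lambda_{a+1}$. There the eigenvectors belonging to $\lambda_1,\dots,\lambda_a$ span a smooth bundle $\mathcal E$, and $H_-(y)w=0$ implies $w\in\mathcal E_y^\perp$. For each simplex $\tau$, the pairs
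$$(t,w),\qquad t\in\tau^{-1}(O),\quad w\in\mathcal E_{\tau(t)}^\perp ,$$
form a smooth manifold with corners, of real dimension $2r+2(m-a)<2m$. Its projection to $\CC^m$ has measure zero. There are finitely many simplices, and finitely many sets $O$ cover $K$. So almost every $w$ has the claimed property.

For such a $w$, the vector $x(y)=H_-(y)w$ is non-zero on an open set $U\supset K$. It lies in the negative spectral subspace of $H(y)$. By (\ref{nonzero}), $y\mapsto\sigma(y,[x(y)])$ is a nowhere zero section of $\mathcal Q$ over $U$. Thus $\omega|_U=0$, and $\omega$ vanishes on the cycle.
\end{pf}

\begin{corollary}\label{chern}
In the setting of \ref{setup}, suppose that $\omega^{r+1}\neq0$. Then some fibre $Z_y$ resolves the identity.
\end{corollary}

\begin{pf}
Otherwise, by Lemmas \ref{low} and \ref{high}, $\omega$ lifts to $H^{2r}(Y,U_a)$ for each $a=1,\dots,r+1$. The cup product of these lifts lies in $H^*(Y,\bigcup_aU_a)=0$, and its image in $H^*(Y)$ is $\omega^{r+1}$.
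\end{pf}

We shall apply this to the following bundle.

\begin{definition}\label{bundle}
Let $V\subset\CC^m\otimes\CC^n$ have dimension $d$, and put $Y=\PP(V)^k$. Let $\mathcal L_i$ be the tautological line bundle of the $i$-th factor, pulled back to $Y$. Let $\mathcal Q_{ij}$ be the line bundle of sesquilinear forms on $\mathcal L_i\times\mathcal L_j$. The hermitian metric identifies it with $\mathcal L_i\otimes\mathcal L_j^*$. Put
$$\mathcal Q=\bigoplus_{i<j}\mathcal Q_{ij},$$
a bundle of rank $r=k(k-1)/2$. Let $\sigma$ be the section whose $(i,j)$ component at $(y,[x])$ is the form
$$(\psi,\psi')\longmapsto \ip{\psi(x)}{\psi'(x)}/|x|^2,\qquad\psi\in\mathcal L_{i,y},\quad\psi'\in\mathcal L_{j,y}.$$
For $y=([\psi_1],\dots,[\psi_k])$, the fibre $Z_y$ consists of those $[x]$ for which $\psi_1(x),\dots,\psi_k(x)$ are pairwise orthogonal.
\end{definition}

\section{Chern class and dimension computations}

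Throughout this section, $k\geq2$ and $r=k(k-1)/2$.

\begin{lemma}\label{dyson}
For the bundle of Definition \ref{bundle} and an integer $t\geq1$, we have $\omega^{2t}\neq0$ whenever $t(k-1)<d$.
\end{lemma}

\begin{pf}
With $h_i=c_1(\mathcal L_i)$ we have
$$H^*(Y)=\QQ[h_1,\dots,h_k]/(h_1^d,\dots,h_k^d),\qquad\omega=\Delta(h):=\prod_{i<j}(h_i-h_j).$$
The monomial $(h_1\cdots h_k)^{t(k-1)}$ belongs to the monomial basis of this ring. So it suffices to show that its coefficient in $\Delta^{2t}$ is non-zero. On the torus $|z_1|=\dots=|z_k|=1$ we have $\overline{z_i-z_j}=-(z_i-z_j)/(z_iz_j)$, and therefore
$$\Delta(z)^{2t}(z_1\cdots z_k)^{-t(k-1)}=(-1)^{rt}|\Delta(z)|^{2t}.$$
The coefficient is the mean of this function over the torus, which is not zero. (Up to sign, it is Dyson's constant term \cite{Dys}.)
\end{pf}

In the next two lemmas, dimensions of parameter sets are real dimensions of semialgebraic sets. The union of a $q$-dimensional semialgebraic family of sets of codimension at least $c$ has codimension at least $c-q$ (see \cite{BCR}).

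\begin{lemma}\label{countone}
If $2k(d-1)<r(r+1)$, some $d$-dimensional $V\subset\CC^r\otimes\CC^{rd}$ has $N(V)<k$.
\end{lemma}

\begin{pf}
Let $\xi_1,\dots,\xi_r$ be the standard basis of $\CC^r$. For a positive definite matrix $G$ on $\CC^r\otimes\CC^d=\CC^{rd}$, define the injective map
$$J:\CC^d\to\CC^r\otimes\CC^{rd},\qquad Jp=\sum_a\xi_a\otimes G^{1/2}(\xi_a\otimes p).$$
Then $(Jp)(\bar x)=G^{1/2}(x\otimes p)$.

Suppose $N(J\CC^d)\geq k$. We apply Lemma \ref{criterion}(iii) and conjugate the vectors it provides. This gives linearly independent $p_1,\dots,p_k\in\CC^d$, and linearly independent matrices $x_1x_1^*,\dots,x_\ell x_\ell^*$ with sum $I$, where $r\leq\ell\leq r^2$, such that
\begin{equation}\label{linear}
\tr\big(G\,(x_sx_s^*\otimes p_jp_i^*)\big)=0\qquad(1\leq s\leq\ell,\ \ i<j).
\end{equation}
The matrices $x_sx_s^*\otimes p_jp_i^*$ with $i\neq j$ are linearly independent. Hence (\ref{linear}) imposes $2\ell r$ independent real linear conditions on the hermitian matrix $G$.

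These conditions depend only on the points $[p_i]$ and the matrices $x_sx_s^*$. The points contribute $2k(d-1)$ parameters. The tuples $(x_s)$ with $\sum_sx_sx_s^*=I$ form a Stiefel manifold of dimension $2\ell r-r^2$, and forgetting the phases of the $\ell$ non-zero vectors removes $\ell$ parameters. So for each $\ell$, the matrices $G$ in question lie in a set of codimension at least
$$2\ell r-(2\ell r-r^2-\ell)-2k(d-1)\;\geq\;r^2+r-2k(d-1)\;>\;0 .$$
Finitely many such sets cannot cover the open cone of positive definite matrices.
\end{pf}

\begin{lemma}\label{counttwo}
Let $k\geq4$, $16d\leq k(k-1)^2$ and $m=\lfloor r/2\rfloor+1$. Then almost every linear map $J:\CC^d\to\CC^m\otimes\CC^m$ is injective and has $N(J\CC^d)<k$.
\end{lemma}

\begin{pf}
We have $m\geq k$ and $m^2>r^2/4\geq d$. In particular, almost every $J$ is injective.

Consider the $k$-tuples of pairwise orthogonal vectors in $\CC^m$. Those with exactly $j$ non-zero members have codimension
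$$2m(k-j)+j(j-1)\;\geq\;k(k-1)=2r$$
in $(\CC^m)^k$, where we used $2m\geq k+j-1$.

Suppose $N(J\CC^d)\geq k$. By Lemma \ref{criterion}, there are linearly independent $p_1,\dots,p_k$ and a basis $x_1,\dots,x_m$ of $\CC^m$ such that, for each $s$, the vectors $(Jp_i)(x_s)$ are pairwise orthogonal. For fixed $p_i$ and $x_s$, the linear map $J\mapsto((Jp_i)(x_s))_{i,s}$ is onto $(\CC^m)^{km}$. So this condition on $J$ has codimension at least $2mr$. Letting the points $[p_i]$ and $[x_s]$ vary leaves codimension at least
$$2m(r-m+1)-2k(d-1)\;>\;\tfrac12r^2-2kd\;\geq\;0 .$$
Thus the maps $J$ in question form a set of measure zero.
\end{pf}

\section{The subspaces $V_\eps$}

We now prepare the proof of Theorem \ref{four}. The subspace will be a small perturbation of $\CC^2\otimes\CC^2$.

\begin{notation}
Let $\ket0,\ket1,\ket2$ be the standard basis of $\CC^3$, and let $\CC^2$ be the span of $\ket0,\ket1$. The coordinates of $u\in\CC^2$ are written $u_0,u_1$, and $u\wedge x=u_0x_1-u_1x_0$. Define a bilinear map $\CC^2\times(\CC^2\otimes\CC^2)\to\CC^2$ by $[u,x\otimes y]=(u\wedge x)y$. Put
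$$b_0=\big(\tfrac12,\tfrac{\sqrt3}2\big),\qquad b_1=\big(-\tfrac{\sqrt3}2,\tfrac12\big),$$
$$\chi=2\ket1\otimes b_0-\ket0\otimes b_1,\qquad\chi'=2b_0\otimes\ket1-b_1\otimes\ket0 ,$$
$$Tu=[u,\chi]=2u_0b_0+u_1b_1,\qquad\varphi(u)=u_0\,Tu .$$
For $\eps>0$, let $V_\eps$ be the image of the injective map $J_\eps:\CC^2\otimes\CC^2\to\CC^3\otimes\CC^3$ given by
$$J_\eps p=p+\eps\ip{\chi}{p}\,\ket0\otimes\ket2+\eps\ip{\chi'}{p}\,\ket2\otimes\ket0 .$$
\end{notation}

\begin{definition}
A {\em limit basis} is an orthonormal basis of $\CC^2\otimes\CC^2$ which is the limit, along a sequence $\eps\to0$, of orthonormal bases $\psi_1,\dots,\psi_4$ of $V_\eps$ that are distinguished by separable measurements $(E_1,\dots,E_4)$.
\end{definition}

Exchanging the tensor factors preserves $V_\eps$, so it takes limit bases to limit bases. Our aim is to show that there are none.

Fix a sequence as in the definition. We suppress $\eps$ from most of the notation. By Carath\'eodory's theorem, $E_i=\sum_{s=1}^{81}z_{is}z_{is}^*$, where the $z_{is}$ are product vectors of norm at most 1, possibly zero. We call them the {\em terms} of $E_i$. Write a term as
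$$z=w+u\otimes\ket2+\ket2\otimes v+\theta\,\ket2\otimes\ket2,$$
with $w\in\CC^2\otimes\CC^2$, $u,v\in\CC^2$ and $\theta\in\CC$. Since $z$ is a product vector,
\begin{equation}\label{rankone}
\det w=0,\qquad[u,w]=0,\qquad u\otimes v=\theta w,
\end{equation}
where $\det$ is the determinant of the $2\times2$ coefficient matrix.

Fix $i$, and write $\psi_i=J_\eps p$ and $g=J_\eps^*\psi_i$. For a term $z$ of $E_i$, put $\kappa=\ip{\psi_i}{z}$ and $t=u_0\chi+v_0\chi'$. Then $J_\eps^*z=w+\eps t$. Also $z\perp\psi_j$ for $j\neq i$, so the projection of $z$ to $V_\eps$ is $\kappa\psi_i$. Hence
\begin{equation}\label{leaf}
w=\kappa g-\eps t .
\end{equation}
The equation $E_i\psi_i=\psi_i$ reads $\sum\bar\kappa z=\psi_i$, the sum being over the terms of $E_i$. It gives
\begin{equation}\label{moment}
\sum|\kappa|^2=1,\qquad\sum\bar\kappa u=\eps\ip{\chi}{p}\ket0,\qquad\sum\bar\kappa v=\eps\ip{\chi'}{p}\ket0 .
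\end{equation}
Passing to a subsequence, we assume that all the terms converge. Note that $p$, $g$ and $\psi_i$ have the same limit.

\begin{lemma}\label{nearproduct}
Along a subsequence, $g=e^\eps\otimes f^\eps+O(\eps^2)$, where $e^\eps$ and $f^\eps$ converge to unit vectors $e$ and $f$. In particular, a limit basis consists of product vectors. Moreover, for each term of $E_i$ the limit
$$\mu=\lim\ \kappa\,(u\wedge e^\eps)/\eps$$
exists, and the limiting values of $u$ and $v$ satisfy
\begin{equation}\label{mu}
\varphi(u)+v_0[u,\chi']=\mu f .
\end{equation}
\end{lemma}

\begin{pf}
By (\ref{rankone}) and (\ref{leaf}),
$$\kappa^2\det g-\eps\kappa D(g,t)+\eps^2\det t=0,$$
where $D(g,t)=\det(g+t)-\det g-\det t$ is bilinear. Multiply by $\bar\kappa/\kappa$ and sum over the terms with $\kappa\neq0$. By (\ref{moment}),
$$\det g=\eps D\Big(g,\sum\bar\kappa t\Big)+O(\eps^2)=O(\eps^2).$$
Since $|g|\to1$, the smaller singular value of $g$ is $O(\eps^2)$. This proves the first assertion.

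Next, $[u,w]=0$ and (\ref{leaf}) give $\kappa(u\wedge e^\eps)f^\eps=\eps[u,t]+O(\eps^2)$. Divide by $\eps$ and pass to the limit, noting that $[u,t]=\varphi(u)+v_0[u,\chi']$.
\end{pf}

\begin{lemma}\label{direction}
For every term of $E_i$, the limiting value of $u$ satisfies $\varphi(u)\in\CC f$. If $\varphi(e)\notin\CC f$, then in fact $\varphi(u)=\mu f$.
\end{lemma}

\begin{pf}
In this proof all letters denote limiting values. If $u=0$ or $v=0$, then (\ref{mu}) says that $\varphi(u)=\mu f$. Call the remaining terms {\em mixed}. By (\ref{rankone}) and (\ref{leaf}), $u\otimes v=\theta\kappa\,e\otimes f$. So a mixed term has $u=\alpha e$ and $v=\beta f$ with $\alpha\beta\neq0$.

An off-diagonal block of the equation $E_1+\dots+E_4=I$ says that $\sum uv^*=0$, summed over the terms of all four matrices. The four matrices $ef^*$ attached to the vectors $e\otimes f$ of the limit basis are orthonormal for the trace inner product. Hence $\sum\alpha\bar\beta=0$ when the sum runs over the mixed terms of $E_i$ alone.

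Put $A=\varphi(e)\wedge f$ and $B=f_0\,[e,\chi']\wedge f$. For a mixed term, wedging (\ref{mu}) with $f$ and dividing by $\alpha$ gives $\alpha A+\beta B=0$. Multiplying by $\bar\beta$ and summing, we get $B\sum|\beta|^2=0$. So if $E_i$ has a mixed term, then $B=0$, and consequently $A=0$. In that case $\varphi(e)\in\CC f$, and every mixed term has $\varphi(u)=\alpha^2\varphi(e)\in\CC f$. Both assertions follow.
\end{pf}

\begin{lemma}\label{sign}
Let $e\otimes f$ belong to a limit basis, and put $x=T^{-1}f$ and $\delta=x\wedge e$. If $e_0\delta\neq0$, then
$$e_1(4x_0e_1-x_1e_0)=\rho\,\bar x_0\,\delta^2\qquad\mbox{for some real }\rho\geq0 .$$
\end{lemma}

\begin{pf}
The hypothesis says that $\varphi(e)\notin\CC f$. Wedge the second equation of (\ref{moment}) with $e^\eps$ and divide by $\eps$. Since $f=2x_0b_0+x_1b_1$, we obtain
$$\sum\bar\kappa\,(u\wedge e^\eps)/\eps\ \longrightarrow\ e_1\ip{\chi}{e\otimes f}=e_1(4x_0e_1-x_1e_0).$$
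The modulus of a summand tends to $|\mu|$, so only terms with $\mu\neq0$ contribute. For such a term, Lemma \ref{direction} gives $u_0Tu=\mu Tx$ in the limit. Thus $u=\alpha x$ and $\mu=\alpha^2x_0$, with $\alpha\neq0$. As $u\wedge e=\alpha\delta\neq0$, the summand tends to
$$\bar\mu\;\frac{\alpha\delta}{\bar\alpha\bar\delta}=\frac{|\alpha|^2}{|\delta|^2}\,\bar x_0\,\delta^2 .$$
Adding these contributions proves the lemma.
\end{pf}

\begin{lemma}\label{forced}
A limit basis of the form (\ref{form}) contains $\ket0\otimes b_1$, up to a phase.
\end{lemma}

\begin{pf}
A diagonal block of $E_1+\dots+E_4=I$ says that $\sum uu^*=I$ on $\CC^2$, summed over all terms. By Lemma \ref{direction}, each limiting $u$ either has $u_0=0$, so that $Tu\in\CC b_1$, or has $Tu\in\CC f\cup\CC f^\perp$. Therefore
$$4b_0b_0^*+b_1b_1^*=TT^*=\sum(Tu)(Tu)^*=\rho_0\,b_1b_1^*+\rho_1\,ff^*+\rho_2\,f^\perp(f^\perp)^*$$
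with $\rho_0,\rho_1,\rho_2\geq0$. So $f$ and $f^\perp$ are eigenvectors of $4b_0b_0^*+(1-\rho_0)b_1b_1^*$. The two eigenvalues of this matrix are distinct, and hence one of $f,f^\perp$ is a multiple of $b_1$.

After renaming, the basis contains $e\otimes b_1$ and $e^\perp\otimes b_1$. For $e\otimes b_1$ we have $x=\ket1$ and $\delta=-e_0$. If $e_0\neq0$, Lemma \ref{sign} gives $e_0e_1=0$. In every case, one of $e,e^\perp$ is a multiple of $\ket0$.
\end{pf}

\section{Proofs of the Main Theorems}

\begin{pf}[Proof of Theorem \ref{main}]
For (i), take $Y$, $\mathcal Q$ and $\sigma$ as in Definition \ref{bundle}, and put $t=\lfloor r/2\rfloor+1$. Lemma \ref{dyson} gives $\omega^{2t}\neq0$. Since $2t\geq r+1$, also $\omega^{r+1}\neq0$. By Corollary \ref{chern}, there is a point $y=([\psi_1],\dots,[\psi_k])$ such that $Z_y$ resolves the identity. Unit representatives $\psi_i\in V$ satisfy (ii) of Lemma \ref{criterion}, and so $N(V)\geq k$.

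Part (ii) is Lemma \ref{countone}. Part (iii) follows by applying Lemma \ref{counttwo} to both orders of the factors.

It remains to deduce the bounds on $N(d)$. Let $k=\lfloor(4d)^{1/3}\rfloor$. The case $k=1$ is trivial. For $k\geq2$,
$$(k-1)(\lfloor r/2\rfloor+1)\leq\tfrac14k(k-1)^2+k-1<\tfrac14k^3\leq d,$$
because $2k^2-5k+4>0$. Thus $N(d)\geq k$ by (i). Now let $k=\lceil(8d)^{1/3}\rceil+1$. Then
$$r(r+1)>\tfrac14k(k-1)^3\geq2kd,$$
and $N(d)\leq k-1$ by (ii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{four}]
We show that $V_\eps$ has the required property for all sufficiently small $\eps>0$. If not, then by compactness a limit basis exists. By Lemmas \ref{nearproduct} and \ref{productbasis}, after exchanging the factors if necessary, it has the form (\ref{form}). By Lemma \ref{forced}, we may assume that it contains $\ket0\otimes b_1$.

Exchanging the factors now gives a limit basis containing $e\otimes f$ with $e=b_1$ and $f=\ket0$. Since $\ket0=\frac12b_0-\frac{\sqrt3}2b_1$, we have
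$$e=\big(-\tfrac{\sqrt3}2,\tfrac12\big),\qquad x=T^{-1}f=\big(\tfrac14,-\tfrac{\sqrt3}2\big),\qquad\delta=x\wedge e=-\tfrac58 .$$
Thus $e_0\delta\neq0$ and $\bar x_0\delta^2>0$, whereas
$$e_1(4x_0e_1-x_1e_0)=\tfrac12\big(\tfrac12-\tfrac34\big)<0 .$$
This contradicts Lemma \ref{sign}.
\end{pf}

\begin{remark}
Orthonormal four-tuples and separable measurements with four outcomes both form compact sets. So Theorem \ref{four} holds for a non-empty open set of subspaces, with a probability of error bounded away from zero.

Theorem \ref{main} fixes the order of growth of $N(d)$, but leaves a factor $2^{1/3}$ between the two constants. Its lower bound applies to two-way protocols as well. We have not determined the order of growth for those.
\end{remark}

\end{document}
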